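# Beyond Graph Cover Inequalities: The Bethe Partition Function of Ferromagnets over Abelian Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Bethe partition function is a lower bound on the true partition function of every ferromagnetic group model. This class consists of subgroup constraints over finite abelian groups, switched on by log-supermodular binary variables. It contains all log-supermodular models, all multi-spin Ising and Potts ferromagnets, and the weight enumerators of all abelian group codes on graphs. The usual comparison with graph covers is false here, and a published proof for linear codes relies on it. We show instead that the Bethe partition function is the *infimum* of the normalized partition functions of all covers, and that random covers attain this infimum asymptotically. As a consequence, random permutation matrices attain the noncommutative rank over every finite field. We also prove a converse for arbitrary external fields: positive potentials then satisfy the bound only if they are log-supermodular.

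## 1 Introduction

The Bethe approximation is among the most widely used estimates of the partition function of a graphical model, and its stationary points are the fixed points of belief propagation (Yedidia et al., 2005). It can err in either direction. When it is known to be a lower bound, every fixed point of belief propagation becomes a certificate, so one would like to know which models have this property.

Two main families are known. Ruozzi (2012) proved the bound for log-supermodular models, as conjectured for attractive pairwise models by Sudderth et al. (2007). Gurvits (2011) proved it for permanents, and Straszak and Vishnoi (2017) extended this to bipartite models with real stable factors, through a more general positive correlation condition. Both families allow arbitrary external fields.

Ruozzi (2013) proposed a third kind of example, in which the fields must be restricted: the ferromagnetic Potts model, its generalization to linear matroids, and weight enumerators of linear codes. His method is to show that every $M$-cover $H$ of a model $G$ satisfies
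$$Z(H)\le Z(G)^M. \tag{1}$$
For linear matroids and codes, (1) is false, as is the rank inequality used to derive it (Example 3.2). The lower bound claimed for those models therefore needs a different proof.

In this work, we prove the lower bound for a class that contains both these models and all log-supermodular ones (Theorem 5.2). The variables may take values in arbitrary finite abelian groups, and the constraints may be arbitrary subgroups. The class includes codes with hidden states and with arbitrary linear component codes, and it is closed under merging variables or factors. For every model in it,
$$Z_{\mathrm B}(G)=\inf_{M\ge1}\ \min_{H\text{ an }M\text{-cover}} Z(H)^{1/M}.$$
In particular, no lift of a Tanner graph has a weight enumerator exponentially smaller than the ensemble average.

Inequality (1) fails because a cover can have accidental dependencies among its constraints. We therefore replace the number of solutions by a *generic count* that ignores such accidents. The resulting partition function is at most $Z(G)$, and it does satisfy (1). The main step is to prove that the generic count is accurate on all but a superexponentially small fraction of covers. The exceptional covers are then too rare to affect the average that determines $Z_{\mathrm B}$.

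Several ideas are borrowed. The generic count is a version of the maximum excess of Friedman (2015), who also used supermodularity and symmetry to compare it across covers. Pinning a few variables to remove correlations goes back to Montanari (2008), and was used by Coja-Oghlan and Gao (2018) to find the rank of sparse random matrices with prescribed degrees. Typical weight distributions of regular LDPC codes were studied with second moments by Rathi (2006) and by Barak and Burshtein (2007).

Sections 2 and 3 give the background and the counterexample to (1). Section 4 shows that, for positive potentials, going beyond log-supermodularity requires restricting the fields. Section 5 proves the main theorem, Section 6 applies it to codes and ranks, and Section 7 discusses what remains open.

## 2 Graphical Models

A graphical model $G$ has variables $i\in V$ with finite state spaces and factors $\alpha\in\mathcal A$ with nonnegative potentials $\psi_\alpha$. Its factor graph has one edge for each argument of each factor, joining the factor to the variable that it reads. A factor may read the same variable more than once. We write $E$ for the set of edges and $d_i$ for the degree of $i$. External fields are factors with one argument, and we may assume that every $d_i\ge1$. The partition function is
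$$Z(G)=\sum_x\prod_{\alpha\in\mathcal A}\psi_\alpha(x_\alpha).$$

### 2.1 Graph Covers

An $M$-cover $H$ of $G$ is specified by a permutation $\pi_e$ of $[M]=\{1,\dots,M\}$ for each $e\in E$. Its variables are $V\times[M]$ and its factors are $\mathcal A\times[M]$. If $e$ joins $\alpha$ to $i$, then the corresponding argument of $(\alpha,m)$ reads the variable $(i,\pi_e(m))$. Copies inherit their state spaces and potentials from $G$. A *random* $M$-cover has independent uniform permutations.

### 2.2 The Bethe Approximation

Let $\mathsf H$ denote Shannon entropy. The Bethe partition function is defined by
$$\log Z_{\mathrm B}(G)=\max_\tau\ \sum_{\alpha\in\mathcal A}\big[\mathbb E_{\tau_\alpha}\log\psi_\alpha+\mathsf H(\tau_\alpha)\big]-\sum_{i\in V}(d_i-1)\mathsf H(\tau_i).$$
The maximum is over distributions $\tau_i,\tau_\alpha$ such that each argument of $\alpha$ that reads $i$ has marginal $\tau_i$. Copying $\tau$ to an $M$-cover $H$ shows that
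$$Z_{\mathrm B}(H)\ge Z_{\mathrm B}(G)^M. \tag{2}$$

**Theorem 2.1** (Vontobel, 2013). *If $H$ is a random $M$-cover of $G$, then*
$$Z_{\mathrm B}(G)=\limsup_{M\to\infty}\,\big(\mathbb E\,Z(H)\big)^{1/M}.$$

## 3 Log-supermodularity and Cover Inequalities

A nonnegative function $f$ on a product of totally ordered sets is *log-supermodular* if
$$f(y)f(y')\le f(y\wedge y')f(y\vee y')\quad\text{for all }y,y',$$
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Given $y^1,\dots,y^M\in\{0,1\}^s$, let $y^{[1]}\ge\dots\ge y^{[M]}$ be the vectors obtained by sorting each coordinate separately.

**Theorem 3.1** (Ruozzi, 2012). *Let $f:\{0,1\}^s\to\mathbb R_{\ge0}$, and let $g:\{0,1\}^{Ms}\to\mathbb R_{\ge0}$ be log-supermodular. If $g(y^1,\dots,y^M)\le\prod_m f(y^{[m]})$ for all $y^1,\dots,y^M$, then $\sum g\le(\sum f)^M$.*

This gives (1) for log-supermodular models, and Theorem 2.1 then gives $Z_{\mathrm B}\le Z$. To treat linear constraints in the same way, Lemma 5.5 of Ruozzi (2013) asserts in particular that an $M$-cover of a linear system has at least $M$ times its rank. This is not so.

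**Example 3.2.** Over $GF(3)$, the equations $x_i+x_{i+1}=0$ on a triangle have rank $3$. On the hexagon, which is a $2$-cover, they have rank $5$. Give each satisfied equation the weight $e^J$ and each violated equation the weight $1$. Then $Z(H)/Z(G)^2\to3$ as $J\to\infty$, so (1) fails.

The same happens over $GF(2)$. The equations $x_i+x_{i+1}+x_{i+2}=0$ have rank $4$ when the indices are taken modulo $4$. In the $3$-cover with indices modulo $12$, they have rank $10$.

## 4 Models with Arbitrary External Fields

Ruozzi (2013) gave a Potts model with nonuniform fields for which $Z_{\mathrm B}>Z$. We first show that this failure is general. Let $\Psi$ be a set of strictly positive functions, of any arities, on a finite set $\mathcal X$. A *$\Psi$-model* has potentials from $\Psi$ together with arbitrary nonnegative external fields.

**Theorem 4.1.** *The following are equivalent.*

*(a) Every $\Psi$-model satisfies $Z_{\mathrm B}\le Z$.*

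*(b) Every $\Psi$-model whose factor graph has exactly one cycle satisfies $Z_{\mathrm B}\le Z$.*

*(c) Some total order on $\mathcal X$ makes every function in $\Psi$ log-supermodular.*

The proof uses the graph of pairs from the study of conservative valued constraint problems (Kolmogorov and Živný, 2013).

*Proof.* Clearly (a) implies (b). If (c) holds, encode each state by its threshold bits and extend the potentials by zero. They remain log-supermodular, so (a) follows from Ruozzi's theorem, or from Theorem 5.2 below.

Assume (b). Let $\mathcal T$ be the set of matrices obtained from functions in $\Psi$ by fixing all but two arguments, taken in either order. On ordered pairs of distinct states, write $(a,b)\sim(a',b')$ if some $T\in\mathcal T$ has
$$T(a,a')T(b,b')-T(a,b')T(b,a')>0. \tag{3}$$
This relation is symmetric, and it is preserved when both pairs are reversed.

Suppose there is a walk $(a_0,b_0)\sim\dots\sim(a_\ell,b_\ell)=(b_0,a_0)$. Arrange the $\ell$ corresponding factors in a cycle. Use fields to restrict the $t$-th variable of the cycle to $\{a_t,b_t\}$, and let the remaining arguments read new variables that are fixed by fields.

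The transfer matrix $B$ around the cycle is a product of $\ell$ positive $2\times2$ matrices with positive determinants and one transposition matrix. Its eigenvalues therefore satisfy $-\lambda_1<\lambda_2<0$, and $Z=\operatorname{tr}B<\lambda_1$. With probability $1/M$, the cycle lifts to a single cycle in a random $M$-cover, and then $Z(H)=\lambda_1^M+\lambda_2^M$. Theorem 2.1 gives $Z_{\mathrm B}\ge\lambda_1>Z$, contradicting (b).

Hence reversal matches each connected component of $\sim$ with a different component. Choose one component from each matched couple, and call the pairs in it *chosen*. If $(a,b)$ and $(a',b')$ are both chosen, the determinant in (3) is nonnegative, since otherwise $(a,b)\sim(b',a')$.

Write $a\to b$ if $(a,b)$ is chosen and has a neighbor under $\sim$. For each $T$ and each chosen $(a',b')$, the ratio $T(a,b')/T(a,a')$ is nondecreasing along every arrow. Every arrow strictly increases at least one such ratio. So the arrows are acyclic, and they extend to a total order.

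Let $a<b$ and $a'<b'$ in this order. If either pair has no neighbor, the determinant in (3) is zero. Otherwise both pairs are chosen, and it is nonnegative. Thus each function in $\Psi$ is log-supermodular in every two arguments. For positive functions, this implies log-supermodularity (Topkis, 1978). □

## 5 Ferromagnetic Group Models

We now give each variable two parts: a *spin* $x_i$ in a finite abelian group $\Gamma_i$, and a vector of *switches* $y_i\in\{0,1\}^{s_i}$. Either part may be trivial. Write $\Gamma_\alpha$ for the product of the groups over the arguments of $\alpha$.

**Definition 5.1.** *A **ferromagnetic group model** is a model in which every potential has the form*
$$\psi_\alpha(x_\alpha,y_\alpha)=F_\alpha(y_\alpha)\,\mathbf 1[x_\alpha\in K_\alpha(y_\alpha)],$$
*where $F_\alpha$ is log-supermodular and the $K_\alpha(y)$ are subgroups of $\Gamma_\alpha$ with $K_\alpha(y\vee y')=K_\alpha(y)\cap K_\alpha(y')$.*

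The last condition implies that turning on a switch can only shrink $K_\alpha$. With trivial groups, we recover the log-supermodular models. With no switches, we obtain all abelian group codes on graphs. Appendix A shows that the definition also covers every potential of the form
$$\psi(x)=\mathbf 1[x\in K_0]\exp\Big(\sum_{j=1}^r J_j\mathbf 1[x\in K_j]\Big), \tag{4}$$
where the $K_j$ are subgroups and $J_j\ge0$. Examples are Ising models with nonnegative couplings of all orders, Potts gauge theories, and the matroid Potts models of Ruozzi (2013).

**Theorem 5.2.** *Every ferromagnetic group model $G$ satisfies*
$$Z_{\mathrm B}(G)\le Z(G).$$
*More generally, $Z(H)\ge Z_{\mathrm B}(G)^M$ for every $M$-cover $H$. For a random $M$-cover, $Z(H)^{1/M}\to Z_{\mathrm B}(G)$ in probability as $M\to\infty$.*

### 5.1 The Generic Count

For fixed switches $y$, the spin configurations that satisfy all constraints form a group $C_G(y)$. With $F_G(y)=\prod_\alpha F_\alpha(y_\alpha)$, we have
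$$Z(G)=\sum_yF_G(y)\,|C_G(y)|.$$

Let $U=(U_i)$ assign a subgroup $U_i\subseteq\Gamma_i$ to each variable, and let $U_\alpha\subseteq\Gamma_\alpha$ be the corresponding product. Define
$$w_G(U,y)=\frac{\prod_\alpha|K_\alpha(y_\alpha)\cap U_\alpha|}{\prod_i|U_i|^{d_i-1}}.$$
The *generic count* and the *generic partition function* are
$$W_G(y)=\max_Uw_G(U,y),\qquad Z_*(G)=\sum_yF_G(y)\,W_G(y).$$
Covers of $G$ are again ferromagnetic group models, so these definitions apply to them too.

**Lemma 5.3.** *We have $W_G(y)\le|C_G(y)|$ for all $y$. Hence $Z_*(G)\le Z(G)$.*

*Proof.* The kernel of the natural homomorphism
$$\prod_iU_i\longrightarrow\prod_\alpha U_\alpha/(K_\alpha(y_\alpha)\cap U_\alpha)$$
is contained in $C_G(y)$. Its order is at least the ratio of the orders of the two groups. Since $\prod_\alpha|U_\alpha|=\prod_i|U_i|^{d_i}$, that ratio is $w_G(U,y)$. □

**Lemma 5.4.** *With sums and intersections taken at each variable,*
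$$w_G(U,y)\,w_G(U',y')\le w_G(U\cap U',y\vee y')\,w_G(U+U',y\wedge y'). \tag{5}$$
*In particular, $W_G$ is log-supermodular.*

*Proof.* Subgroups $A,B$ of a finite abelian group satisfy $|A||B|=|A\cap B||A+B|$. The denominators on the two sides of (5) are therefore equal. For the numerators, take $A=K_\alpha(y_\alpha)\cap U_\alpha$ and $B=K_\alpha(y'_\alpha)\cap U'_\alpha$, and observe that
$$A\cap B=K_\alpha(y_\alpha\vee y'_\alpha)\cap(U\cap U')_\alpha,\qquad A+B\subseteq K_\alpha(y_\alpha\wedge y'_\alpha)\cap(U+U')_\alpha.$$
This proves (5). Maximizing over $U$ and $U'$ gives the last claim. □

Unlike the true partition function, $Z_*$ satisfies the cover inequality.

**Lemma 5.5.** *Let $H$ be an $M$-cover of $G$, and let $y=(y^1,\dots,y^M)$, where $y^m$ lists the switches of the $m$-th copies of the variables. Then*
$$W_H(y)\le\prod_{m=1}^MW_G(y^{[m]}). \tag{6}$$
*Consequently, $Z_*(H)\le Z_*(G)^M$.*

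*Proof.* Let $s$ be the number of switches in $G$. Extend $y^{[M]}\le\dots\le y^{[1]}$ to a maximal chain in $\{0,1\}^s$. Let $\lambda_j$ be the increment of $\log W_G$ when switch $j$ is turned on along this chain, and let $c=\log W_G(0)$. Turn on the switches of an arbitrary $z$ in the same order. By Lemma 5.4, the increment for switch $j$ is at most $\lambda_j$. Thus
$$\log W_G(z)\le c+\lambda\cdot z, \tag{7}$$
with equality at every $y^{[m]}$.

For any cover $H'$ of $G$, put
$$\Phi_{H'}(U,z)=\log w_{H'}(U,z)-\sum_m\lambda\cdot z^m.$$
By (7), $\max\Phi_G\le c$. We claim that $\max\Phi_H\le Mc$.

Let $\pi_e$ be the permutations defining $H$. Form the $M!$-cover $H'$ whose copies are indexed by permutations $\sigma$ of $[M]$, and in which $(\alpha,\sigma)$ reads $(i,\pi_e\sigma)$ along $e$. The map $\sigma\mapsto\sigma(1)$ makes $H'$ an $(M-1)!$-cover of $H$. Copying a maximizer from $H$ to $H'$ gives
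$$\max\Phi_{H'}\ge(M-1)!\,\max\Phi_H.$$

By (5) applied to $H'$, if $(U,z)$ and $(U',z')$ maximize $\Phi_{H'}$, then so does $(U+U',z\wedge z')$. Combine all the maximizers in this way. The result is a maximizer that is invariant under each automorphism $\sigma\mapsto\sigma\rho$ of $H'$. These automorphisms act transitively on the copies of each variable, so this maximizer is copied from $G$. Hence $\max\Phi_{H'}\le M!\,c$, which proves the claim.

It follows that
$$\log W_H(y)\le Mc+\sum_m\lambda\cdot y^m=\sum_m\big(c+\lambda\cdot y^{[m]}\big)=\sum_m\log W_G(y^{[m]}),$$
which is (6).

For each $\alpha$, the switch vectors read by its $M$ copies can be sorted into $y^{[1]}_\alpha,\dots,y^{[M]}_\alpha$ by repeatedly replacing two vectors with their meet and join. Hence $F_H(y)\le\prod_mF_G(y^{[m]})$. The function $F_HW_H$ is log-supermodular by Lemma 5.4, so Theorem 3.1 applies with $g=F_HW_H$ and $f=F_GW_G$. □

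### 5.2 Random Covers

To use Theorem 2.1, it is not enough to know that the generic count is accurate with high probability. The average of $Z(H)$ could be dominated by exponentially rare covers, or by switch settings adapted to the cover. The next theorem excludes both.

**Theorem 5.6.** *Fix a ferromagnetic group model $G$ and numbers $\varepsilon,c>0$. For all sufficiently large $M$, with probability at least $1-e^{-cM}$, a random $M$-cover $H$ satisfies*
$$|C_H(y)|\le e^{\varepsilon M}\,W_H(y)\quad\text{for every }y. \tag{8}$$

We count $k$-tuples of solutions. A violation of (8) inflates this count by about $e^{k\varepsilon M}$, while the exponential losses in our estimates do not depend on $k$.

*Proof.* Choose $q\ge2$ with $|\Gamma_i|\le q$ for all $i$, and fix a positive integer $k$. The letter $v$ ranges over $V\times[M]$, and $d_v$ is the degree of $v$.

Consider subgroups $U=(U_v)$ and tuples $X=(X_v)$ with $X_v\in U_v^k$. Let $n_v$ be the number of copies $v'$ of the same variable as $v$, including $v$ itself, with $(U_{v'},X_{v'})=(U_v,X_v)$. Call $(U,X)$ *spread* if
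$$\sum_vd_v\,\frac{n_v|U_v|^k}{M}\le4|E|M. \tag{9}$$
This notion does not depend on $H$. Since $\sum_vd_v=|E|M$, the inequality of arithmetic and geometric means shows that a spread pair satisfies
$$\prod_v(n_v/M)^{d_v}\le4^{|E|M}\prod_v|U_v|^{-kd_v}. \tag{10}$$
Define
$$R(H)=\sum_{y,U}w_H(U,y)^{-k}\cdot\#\Big\{X\in C_H(y)^k:\ X_v\in U_v^k\text{ for all }v,\ (U,X)\text{ is spread}\Big\}.$$
We bound $R(H)$ from below for every cover, and from above on average.

*Step 1: a lower bound.* Fix $H$ and $y$. For a subgroup $C\subseteq C_H(y)$, let $U_v$ be its projection onto coordinate $v$. A uniform element $x\in C$ has $x_v$ uniform on $U_v$. Call $v$ and $v'$ *dependent* if the random variables $x_v$ and $x_{v'}$ are not independent. We allow $v'=v$.

If $v$ and $v'$ are dependent, the projection of $C$ onto $(v,v')$ is a proper subgroup of $U_v\times U_{v'}$ that maps onto $U_v$. Its fiber over $0$ thus has fewer than $|U_{v'}|$ elements. So imposing $x_v=0$ replaces $U_{v'}$ by a proper subgroup.

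Start from $C=C_H(y)$. Whenever some $v$ is dependent with more than $Mq^{-k}$ coordinates, impose $x_v=0$. Each such step divides $|C|$ by at most $q$. It also decreases $\sum_v\log_2|U_v|$ by more than $Mq^{-k}$, and this sum is initially at most $|V|M\log_2q$. The process therefore stops after at most
$$t=|V|\,q^k\log_2q$$
steps. The final group has $|C|\ge q^{-t}|C_H(y)|$.

Let $X$ consist of $k$ independent uniform elements of this final group. If $U_{v'}=U_v$ and $v,v'$ are not dependent, then $X_{v'}=X_v$ with probability $|U_v|^{-k}$. Hence
$$\mathbb E\,n_v\le M|U_v|^{-k}+Mq^{-k}\le2M|U_v|^{-k}.$$
By Markov's inequality, at least half of the tuples in $C^k$ satisfy (9). Since $w_H(U,y)\le W_H(y)$, we obtain
$$R(H)\ge\frac12\,q^{-tk}\left(\frac{|C_H(y)|}{W_H(y)}\right)^k\quad\text{for every }y. \tag{11}$$

*Step 2: the expectation.* A *socket* is an argument position of a factor $a\in\mathcal A\times[M]$. The cover attaches each socket to a variable. A *pattern* assigns a switch vector and a subgroup, of the appropriate types, to every variable and every socket. If $L$ bounds the number of pairs $(y_i,U_i)$ at any variable of $G$, there are at most $L^{(|V|+|E|)M}$ patterns.

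Say that $H$ *realizes* a pattern if every socket carries the same data as the variable attached to it. For each $H$, the pairs $(y,U)$ in the definition of $R(H)$ correspond bijectively to the patterns that $H$ realizes. A pattern determines subgroups $K_a$ and $U_a$ at each factor $a$. It therefore determines the number
$$w=\frac{\prod_a|K_a\cap U_a|}{\prod_v|U_v|^{d_v-1}},$$
which equals $w_H(U,y)$ whenever $H$ realizes it.

Fix a pattern. To specify a tuple counted in its term of $R(H)$, we make two choices:

- a spread $X$ at the variables, in at most $\prod_v|U_v|^k$ ways;
- the values read at the sockets of each factor $a$, which must lie in $(K_a\cap U_a)^k$, in $\prod_a|K_a\cap U_a|^k$ ways altogether.

These choices contribute only if $H$ attaches each socket to a variable with the same subgroup and the same $k$-tuple. Consider an edge $e$ of $G$ at the variable $i$, and partition the copies of $i$ into classes according to $(U_v,X_v)$. The number of admissible $\pi_e$ is at most the product of the factorials of the class sizes, which is at most $\prod_{m}n_{(i,m)}$. Using $M!\ge M^M/3^M$ and (10), the probability that all the permutations are admissible is at most
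$$3^{|E|M}\prod_v(n_v/M)^{d_v}\le12^{|E|M}\prod_v|U_v|^{-kd_v}.$$

Multiplying by the number of choices gives at most $12^{|E|M}w^k$. The weight $w^{-k}$ in $R(H)$ cancels the last factor. Summing over patterns yields
$$\mathbb E\,R(H)\le D^M,\qquad D=L^{|V|+|E|}\,12^{|E|}. \tag{12}$$
The constant $D$ does not depend on $k$.

*Step 3: conclusion.* By (11), (12) and Markov's inequality, (8) fails with probability at most
$$2q^{tk}\big(De^{-k\varepsilon}\big)^M.$$
Choose $k$ so that $De^{-k\varepsilon}\le e^{-c-1}$. The prefactor does not depend on $M$, so the probability is at most $e^{-cM}$ for large $M$. □

### 5.3 Lower Bounds

*Proof of Theorem 5.2.* There is a constant $Q$ such that $Z(H)\le Q^M$ for every $M$-cover. For instance, take the number of configurations of $G$ times $\prod_\alpha\max\psi_\alpha$. If $H$ satisfies (8), then Lemma 5.5 gives
$$Z(H)\le e^{\varepsilon M}Z_*(H)\le\big(e^\varepsilon Z_*(G)\big)^M.$$
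By Theorem 5.6, for all large $M$,
$$\mathbb E\,Z(H)\le\big(e^\varepsilon Z_*(G)\big)^M+\big(Qe^{-c}\big)^M.$$
Theorem 2.1 now gives $Z_{\mathrm B}(G)\le\max\{e^\varepsilon Z_*(G),\,Qe^{-c}\}$. Letting $\varepsilon\to0$ and $c\to\infty$ and applying Lemma 5.3, we conclude that
$$Z_{\mathrm B}(G)\le Z_*(G)\le Z(G). \tag{13}$$

Applying (13) to a cover and then using (2) gives $Z(H)\ge Z_{\mathrm B}(H)\ge Z_{\mathrm B}(G)^M$. Finally, Theorem 2.1 and Markov's inequality show that, for each $\delta>0$, the probability of $Z(H)^{1/M}>Z_{\mathrm B}(G)+\delta$ tends to zero. □

## 6 Codes and Ranks

### 6.1 Weight Enumerators

A *group code on a graph* is a model $G$ whose potentials are indicators of subgroups. Its codewords form a group $C_G$. This includes Tanner graphs with arbitrary linear component codes, and realizations with hidden state variables such as turbo codes. There are no switches, so we drop $y$ from the notation. For these models the Bethe partition function has an exact combinatorial formula.

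**Corollary 6.1.** *For a group code on a graph,*
$$Z_{\mathrm B}(G)=\max_U\frac{\prod_\alpha|K_\alpha\cap U_\alpha|}{\prod_i|U_i|^{d_i-1}}\le|C_G|.$$

*Proof.* The maximum is $W_G$, and (13) gives $Z_{\mathrm B}(G)\le W_G\le|C_G|$. Copying an optimal $U$ to a cover gives $|C_H|\ge W_H\ge W_G^M$. Hence $Z_{\mathrm B}(G)\ge W_G$ by Theorem 2.1. □

Now designate some of the variables as transmitted, and let $\operatorname{wt}(x)$ count the nonzero transmitted coordinates of $x$. The weight enumerator of a cover is
$$A_H(\lambda)=\sum_{x\in C_H}\lambda^{\operatorname{wt}(x)}.$$
Let $G_\lambda$ be the model with the field $\lambda^{\mathbf 1[x_i\ne0]}$ at each transmitted variable.

**Corollary 6.2.** *For $0<\lambda\le1$, every $M$-cover satisfies $A_H(\lambda)\ge Z_{\mathrm B}(G_\lambda)^M$. Moreover,*
$$\lim_{M\to\infty}\Big(\min_HA_H(\lambda)\Big)^{1/M}=\lim_{M\to\infty}\Big(\mathbb E\,A_H(\lambda)\Big)^{1/M}=Z_{\mathrm B}(G_\lambda).$$

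*Proof.* Up to a constant factor, the field has the form (4) with $K_1=\{0\}$ and $J_1=\log(1/\lambda)$. The lower bound is then Theorem 5.2, and the matching upper bound on the average is Theorem 2.1. □

So no choice of lift, algebraic or otherwise, improves the exponential rate of $A_H(\lambda)$ over the ensemble average.

### 6.2 Ranks of Random Lifts

Let $A_1,\dots,A_r$ be matrices of the same shape, with $n$ columns, over a finite field $\mathbb F$. Put
$$\rho=n-\max_U\Big(\dim U-\dim\sum_jA_jU\Big),$$
where $U$ ranges over the subspaces of $\mathbb F^n$. This is the *noncommutative rank* of $\sum_jA_jz_j$ (Fortin and Reutenauer, 2004). It can exceed the rank of every linear combination of the $A_j$.

**Theorem 6.3.** *Let $P_1,\dots,P_r$ be independent uniform $M\times M$ permutation matrices. For all $\varepsilon,c>0$ and all sufficiently large $M$, with probability at least $1-e^{-cM}$,*
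$$(\rho-\varepsilon)M\le\operatorname{rank}_{\mathbb F}\sum_jA_j\otimes P_j\le\rho M.$$

*Proof.* Let $G$ have one variable with values in $\mathbb F^n$, and one factor that reads it $r$ times and requires $\sum_jA_jx^{(j)}=0$. The codewords of a random cover $H$ form the kernel of $\sum_jA_j\otimes P_j$.

For an additive subgroup $U$, we have $w_G(U)=|U|/|\sum_jA_jU|$. By (5), the sum of all maximizers is a maximizer. It is invariant under multiplication by nonzero scalars, so it is a subspace. Hence $W_G=|\mathbb F|^{n-\rho}$.

Copying this subspace to $H$ and using (6) gives $W_H=W_G^M$. Lemma 5.3 now gives the upper bound on the rank, and Theorem 5.6 gives the lower bound. □

## 7 Discussion

For positive potentials with arbitrary external fields, log-supermodularity is necessary and sufficient for the Bethe lower bound. With restricted fields, the bound extends to all ferromagnetic group models, although their partition functions can increase under covers. For each of these models, every fixed point of belief propagation certifies a lower bound on the partition function.

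Several questions remain open. We have not classified the field-free models that satisfy the bound. Lemma 5.4 uses commutativity, so nonabelian groups need another idea. Theorem 5.6 concerns random covers, and we do not know whether its conclusion holds for every sequence of covers with growing girth. For ranks, this is a form of the Lück approximation problem for free groups in positive characteristic. Finally, because our argument avoids (1), it does not decide the conjectured cover inequalities for permanents and for coefficients of bipartite independence polynomials (see Watanabe, 2011, 2026).

## A Switch Representations

We show that Theorem 5.2 applies to potentials of the form (4). Put $p_j=e^{J_j}-1\ge0$. The Fortuin–Kasteleyn expansion gives
$$\psi(x)=\mathbf 1[x\in K_0]\prod_{j=1}^r\big(1+p_j\mathbf 1[x\in K_j]\big)=\sum_{y\in\{0,1\}^r}F(y)\,\mathbf 1[x\in K(y)],$$
where
$$F(y)=\prod_{j:\,y_j=1}p_j,\qquad K(y)=K_0\cap\bigcap_{j:\,y_j=1}K_j.$$
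These satisfy $F(y)F(y')=F(y\wedge y')F(y\vee y')$ and $K(y\vee y')=K(y)\cap K(y')$.

Introduce $y$ as a new variable, with the trivial group, that only this factor reads. The factor now has the form required by Definition 5.1. In any cover, each copy of $y$ is read by exactly one copy of the factor, and summing it out restores $\psi$. The partition functions of all covers are therefore unchanged, and by Theorem 2.1 so is $Z_{\mathrm B}$.
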